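# Near-Optimality of Tractable Recovery from Indirect Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recovery of a linear image $Bx$ of a signal $x\in X$ from the Gaussian observation $\omega=Ax+\xi$. For every symmetric convex body $X$ and all $A,B$, we determine, within a logarithmic factor, the smallest error bound that can be guaranteed by a method solving polynomially many convex problems over $X$. It is the square root of the optimal value of an explicit convex program, and it is attained by an estimate obtained from a single saddle point problem. The lower bound holds even for methods that are tailored to $X$ and have unlimited computing power. Admissible losses include the $\ell_p$-norms, $1\le p\le2$, and the nuclear norm. We also show that the same construction gives a polynomial-time estimate of $Ax$ that is near-minimax in the Euclidean norm among all estimates, for every $A$, whenever $X$ is a convex hull of shifted spectratopes.

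## 1 Introduction

This paper continues the search, going back to [15, 7, 6], for estimates that are both computable and provably close to the best possible. We are given matrices $A\in\mathbf R^{m\times n}$ and $B\in\mathbf R^{\nu\times n}$, a convex compact set $X\subset\mathbf R^n$, and an observation
$$\omega=Ax+\xi,\qquad \xi\sim\mathcal N(0,I_m),\tag{1}$$
of an unknown $x\in X$. The quality of an estimate $\widehat x(\omega)$ of $Bx$ is measured by
$$\mathrm{Risk}[\widehat x|X]=\sup_{x\in X}\mathbf E\|\widehat x(\omega)-Bx\|,$$
and $\mathrm{RiskOpt}[X]$ is the infimum of this quantity over all estimates.

Juditsky and Nemirovski [10] proved that an efficiently computable linear estimate is near-minimax for all $A,B$, provided that $X$ and the unit ball of the conjugate norm are *spectratopes*. Linear estimates can be far from optimal on other sets, such as the $\ell_1$-ball. This leaves the question of what a tractable method can achieve on an arbitrary tractable convex set.

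The minimax risk is not always the answer, as Section 3.5 shows. We therefore ask for the best error bound that a method with oracle access to $X$ can guarantee. Our main result, Proposition 3.2, can be summarized as follows.

> *With every symmetric convex body $X$ one can associate a convex program with optimal value $\mathrm{Opt}(X)$. An explicit estimate, using $O(n^2)$ oracle calls, guarantees error $O(1)\sqrt{\mathrm{Opt}(X)}$. No method using $N$ calls can guarantee error less than*
> $$\frac{\sqrt{\mathrm{Opt}(X)}}{O(1)\,\kappa\sqrt{\ln(2nDN)}}.$$
> *Here $D$ is the size of a spectratope known in advance to contain $X$ ($D=1$ if none is given), and $\kappa$ is at most logarithmic in the size of the description of the loss.*

The comparison holds set by set, and the factor does not depend on the entries of $A$ and $B$. The proof uses Gaussian priors that need not be concentrated on $X$, but which an observer making few oracle calls cannot tell from priors that are. Convex duality shows that these priors are the only obstruction.

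The relation to earlier work is as follows.

- When $X$ is itself the known spectratope, the lower bound becomes a statistical one. We then recover the Gaussian near-optimality result of [10], with a nonlinear estimate and a slightly worse logarithm.
- For *every* $X$, linear estimates are near-optimal among methods that consult the oracle only before seeing $\omega$ (Proposition 3.3).
- Efficient near-minimax estimates are also known for linear forms [6], for the $\ell_1$-ball with $B=A$ [17], for certain type 2 bodies [13], and for sign- and permutation-invariant bodies [14]. For $B=A$ and Euclidean loss, Proposition 4.1 adds all convex hulls of shifted spectratopes. This class contains both the spectratopes and the sets treated in [17].
- For general convex sets, [12] finds the minimax rate when $A=B=I$, by an estimate not known to be tractable, and [13] gives conditional evidence that this rate cannot always be attained efficiently. Upper bounds for tractable estimates appear in [5, 11]. To our knowledge, matching bounds for every set are new.

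Several ideas are borrowed. Combining Gaussian priors, Anderson's lemma and duality comes from [10]. Hiding a random point from an oracle is classical in lower bounds for computing diameters [2]. Set-by-set optimality follows the pattern of [8, 18]. Our estimate is a relative of the Dantzig selector [3] and of polyhedral estimates [11], and the splitting used in Section 4 extends that of [17].

The lower bound concerns oracle methods. A method exploiting other explicit structure of $X$ can do better, as in [14] and in Section 4. In Section 4 we make no claim for $B\ne A$.

Section 2 collects the tools. Section 3 treats arbitrary symmetric bodies, and Section 4 treats convex hulls of spectratopes. The longer proofs are in Section 5.

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean norm and $O(1)$ for positive absolute constants. For an origin-symmetric convex body $X$, $\|\cdot\|_X$ is its gauge and $h_X(\theta)=\max_{x\in X}\theta^Tx$.

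### 2.1 Spectratopes

A *basic spectratope* is a bounded set
$$Y=\{y:\ \exists t\in\mathcal T:\ R_k[y]^2\preceq t_kI_{d_k},\ k\le K\},\qquad R_k[y]=\textstyle\sum_iy_iR^{ki}.$$
The matrices $R^{ki}$ are symmetric. The set $\mathcal T\subset\mathbf R^K_+$ is convex and compact, contains a positive vector, and contains every nonnegative vector lying below one of its points. The *size* of $Y$ is $D=\sum_kd_k$. A *spectratope* is a linear image of a basic one. Put
$$\mathcal W[Y]=\Big\{W\succeq0:\ \exists t\in\mathcal T:\ \textstyle\sum_{i,j}W_{ij}R^{ki}R^{kj}\preceq t_kI_{d_k},\ k\le K\Big\}.$$
We use the following facts from [10, Section 2.2, Lemmas 5.1 and 5.2].

- $\mathcal W[Y]$ is convex and compact, and $0\preceq W'\preceq W\in\mathcal W[Y]$ implies $W'\in\mathcal W[Y]$.
- $yy^T\in\mathcal W[Y]$ if and only if $y\in Y$.
- If $\zeta\sim\mathcal N(0,W)$ with $W\in\mathcal W[Y]$, then
$$\mathrm{Prob}\{\|\zeta\|_Y>s\}\le2De^{-s^2/2},\qquad s\ge1.\tag{2}$$

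### 2.2 Gaussian inequalities

Let $\zeta$ be a centered Gaussian vector and $p$ a seminorm with $\mathbf Ep(\zeta)>0$. As a function of the underlying standard normal vector, $p(\zeta)$ has Lipschitz constant at most $\sqrt{\pi/2}\,\mathbf Ep(\zeta)$. The Poincaré inequality therefore gives
$$\mathbf Ep(\zeta)^2\le(1+\pi/2)\,(\mathbf Ep(\zeta))^2.\tag{3}$$
Anderson's lemma [1] and the Paley–Zygmund inequality then give, for every fixed $y$,
$$\mathrm{Prob}\{p(\zeta-y)>\tfrac1{10}\mathbf Ep(\zeta)\}\ge\frac{0.81}{1+\pi/2}>0.31.\tag{4}$$

We also use Pisier's $K$-convexity theorem [16, Theorem 2.5]. There is a constant $K_n$, $1\le K_n\le O(1)\ln(2n)$, with the following property. For every norm $p$ on $\mathbf R^n$ and every bounded measurable $f:\mathbf R^m\to\mathbf R^n$, the matrix $\Lambda=\mathbf E f(\xi)\xi^T$ satisfies
$$\mathbf Ep(\Lambda\xi)^2\le K_n^2\,\mathbf Ep(f(\xi))^2.\tag{5}$$

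### 2.3 Losses

**Assumption A.** There are a convex set $\mathcal G$ of positive definite $\nu\times\nu$ matrices and a number $\kappa$ such that $\|z\|^2\le z^T\Gamma z$ for all $z$ and all $\Gamma\in\mathcal G$, and
$$\inf_{\Gamma\in\mathcal G}\mathrm{Tr}(\Gamma V)\le\kappa^2(\mathbf E\|\zeta\|)^2\qquad\text{whenever }\zeta\sim\mathcal N(0,V).\tag{6}$$

For the Euclidean norm, take $\mathcal G=\{I\}$ and $\kappa=2$, by (3).

The assumption also holds for all norms considered in [10], including $\ell_p$, $1\le p\le2$, and the nuclear norm. Let the conjugate unit ball be $MY$, where $Y$ is a basic spectratope of size $F$, and put $a(U)=\max_{W\in\mathcal W[Y]}\mathrm{Tr}(UW)$. Take
$$\mathcal G=\Big\{\Gamma:\ \exists U:\ a(U)\le1,\ \begin{bmatrix}\Gamma&M\\M^T&U\end{bmatrix}\succeq0\Big\}.$$
The inequality $\|z\|^2\le z^T\Gamma z$ follows from Cauchy–Schwarz. By [10, Lemma 3.2], there are $\Theta,U$ with
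$$\begin{bmatrix}\Theta&M/2\\M^T/2&U\end{bmatrix}\succeq0,\qquad \mathrm{Tr}(\Theta V)+a(U)\le\kappa\,\mathbf E\|\zeta\|,\qquad\kappa=22\sqrt{2\ln F+10\ln2}.$$
Then $\Gamma=4a(U)\Theta$ belongs to $\mathcal G$ and verifies (6).

## 3 Near-optimal recovery on arbitrary convex bodies

### 3.1 Situation and goal

The public data are $A$, $B\neq0$, a norm satisfying Assumption A, and a basic spectratope $X_0$ of size $D$. We also allow $X_0=\mathbf R^n$, with $D=1$. A signal set is *admissible* if it is an origin-symmetric convex body contained in $X_0$.

The signal set $X$ is accessed through two kinds of calls.

- **(O1)** Given a continuously differentiable convex-concave function on $\mathbf R^n\times\mathbf R^n$, return one of its saddle points on $X\times X$.
- **(O2)** Given $S\succeq0$, return $\theta$ with $h_X(\theta)\le1$ and $\theta^TS\theta\ge\alpha^{-1}\max\{\vartheta^TS\vartheta:h_X(\vartheta)\le1\}$. Here $\alpha\ge1$ is fixed.

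An *oracle for $X$* is any rule returning correct answers. All rules are assumed measurable.

Linear maximization, projection, and hence separation are special cases of (O1). Conversely, our estimates use (O1) only for explicit quadratic functions, and such problems can be solved to any accuracy with polynomially many separation calls [9]. We need (O2) only to compute the estimate's parameters.

A *procedure* is a randomized algorithm with two stages:

1. Before seeing $\omega$, it makes calls and announces an error bound $\rho$.
2. It receives $\omega$, makes further calls, and outputs $\widehat x$.

It is *reliable* if, for every admissible set, every oracle for that set, and every signal $x$ in it,
$$\mathrm{Prob}\{\|\widehat x-Bx\|>\rho\}\le1/20.$$
A procedure may be designed with a particular $X$ in mind. Reliability requires only that it should not announce false bounds on other sets. Our goal is to find the smallest bound a reliable procedure can announce on a given $X$.

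### 3.2 Building the estimate

Given $\Theta\succeq0$ and $C\in\mathbf R^{m\times n}$, put
$$\Psi(e)=e^T\Theta e+h_X(C^Te),\qquad \widehat u\in\mathop{\rm Argmin}_{u\in X}\Psi(\omega-Au),\qquad\widehat x=B\widehat u.\tag{7}$$
Finding $\widehat u$ takes one call (O1), with the function $(\omega-Au)^T\Theta(\omega-Au)+w^TC^T(\omega-Au)$ of $(u,w)$.

**Proposition 3.1.** *Let $\Gamma\in\mathcal G$ and $\Xi\succeq0$ satisfy*
$$B^T\Gamma B\preceq A^T\Theta A+\tfrac12(A^TC+C^TA)+\Xi.\tag{8}$$
*Then, for every $x\in X$ and every realization of $\xi$,*
$$\|\widehat x-Bx\|^2\le4\Psi(\xi)+4\max_{u\in X}u^T\Xi u.$$

The proof is immediate. Put $z=\widehat u-x\in2X$ and $e=\omega-A\widehat u$. Then $Az=\xi-e$ and $\Psi(e)\le\Psi(\xi)$. By (8),
$$\|Bz\|^2\le(\xi-e)^T\Theta(\xi-e)+z^TC^T(\xi-e)+z^T\Xi z\le2\Psi(\xi)+2\Psi(e)+4\max_{u\in X}u^T\Xi u.\qquad\Box$$

A *design* is a collection $\Gamma\in\mathcal G$, $\Theta\succeq0$, $C$, $Z\succeq0$, $\theta_1,\dots,\theta_J\in\mathbf R^n$ satisfying (8) with $\Xi=Z+\sum_j\theta_j\theta_j^T$. When $X_0=\mathbf R^n$, the matrix $Z$ is omitted. Put
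$$\beta(C)=\mathbf Eh_X(C^T\xi),\qquad\phi(Z)=\max_{W\in\mathcal W[X_0]}\mathrm{Tr}(ZW),$$
and define
$$\mathrm{Opt}(X)=\inf_{\text{designs}}\Big\{\mathrm{Tr}\,\Theta+\beta(C)+\phi(Z)+\sum_jh_X(\theta_j)^2\Big\}.\tag{9}$$
We call the expression in braces the *cost* of the design. By Proposition 3.1, the risk of (7) is at most twice the square root of the cost. In particular $\mathrm{Opt}(X)>0$, since the minimax risk is positive.

Problem (9) is convex once the $\theta_j$ are represented by the matrix $\sum_j\theta_j\theta_j^T$. Its dual is as follows.

**Lemma 3.1.** *Put $\mathrm{val}(S)=\inf_{\Gamma\in\mathcal G}\mathrm{Tr}(\Gamma BSB^T)$. Then $\mathrm{Opt}(X)=\max_{S\in\mathcal S}\mathrm{val}(S)$, where $\mathcal S$ consists of the matrices $S\succeq0$ such that*

- *(a) $ASA^T\preceq I_m$;*
- *(b) $\mathrm{Tr}(CSA^T)\le\beta(C)$ for all $C$;*
- *(c) $S\in\mathcal W[X_0]$ (void if $X_0=\mathbf R^n$);*
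- *(d) $\theta^TS\theta\le h_X(\theta)^2$ for all $\theta$.*

A multiple of $S$ will be the posterior covariance of a Gaussian signal. Condition (b) will keep the posterior mean in $X$. Condition (d) will ensure that no single linear inequality reveals that the signal lies outside $X$.

### 3.3 Near-optimality

For $N\ge1$, put
$$t^{-1}=\max\{142K_n,\ 8\ln(200DN)\},\qquad r_*=\frac{\sqrt{t\,\mathrm{Opt}(X)}}{10\kappa}\ \ge\ \frac{\sqrt{\mathrm{Opt}(X)}}{O(1)\,\kappa\sqrt{\ln(2nDN)}}.\tag{10}$$

**Proposition 3.2.** *Let $X$ be admissible.*

*(i) There is a reliable procedure, based on (7) and making at most $n^2+21$ calls (O1), whose bound on $X$ satisfies $\mathbf E\rho^2\le80\,\mathrm{Opt}(X)$.*

*(ii) Every reliable procedure making at most $N$ calls announces on $X$, with any oracle, a bound $\rho\ge r_*$ with probability at least $4/5$.*

The matrix $C$ accounts for everything that can be gained by consulting the oracle after the observation. Let $\mathrm{Opt}_{\rm lin}(X)$ be the value of (9) under the restriction $C=0$.

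**Proposition 3.3.** *For procedures making no calls in the second stage, both parts of Proposition 3.2 hold with $\mathrm{Opt}_{\rm lin}$ in place of $\mathrm{Opt}$, and the estimate in (i) can be taken linear in $\omega$.*

Behind part (ii) is a bound on the actual error, which requires no reliability. Write $X_v=\mathrm{conv}(X\cup\{v,-v\})$.

**Proposition 3.4.** *(i) For every procedure making at most $N$ calls, there are $v\in X_0$ and an oracle for $X_v$ such that, at $x=v$, the error exceeds $r_*$ with probability at least $1/4$.*

*(ii) Let $B=A$, let the loss be Euclidean, and let some estimate have risk $R$ on $X$. Then for every $v$ there is a randomized estimate whose error, at each point of $X_v$, is at most $2000R+4$ with probability at least $0.9$.*

Thus, for $B=A$, adding $\pm v$ does not make the problem statistically harder, apart from constants. When $r_*$ is much larger than $\mathrm{RiskOpt}[X]+1$, the difference is due to the cost of finding $v$.

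At the other extreme, if $X=X_0$ then $X_v=X$. Part (i) with $N=1$ gives $\mathrm{RiskOpt}[X]\ge r_*/4$, so (7) is near-minimax among all estimates.

### 3.4 Computing the design

The procedure in Proposition 3.2(i) uses a design chosen for $X$. With (O2), one algorithm serves all sets. As is customary, we regard explicit convex programs as solved exactly, and we assume that $\mathcal G$ and $\mathcal W[X_0]$ are computationally tractable.

**Proposition 3.5.** *Let $X$ lie between centered Euclidean balls of known radii $r\le R$. Using (O1) and (O2), one can find, with probability at least $0.99$, a design of cost at most $16\alpha\,\mathrm{Opt}(X)$. The effort is polynomial in the sizes of the data and in $\ln(2+R+1/r+\|A\|)$.*

The test performed by (O2) is tractable in many cases. Condition (d) says that $X$ contains the image of the unit ball under $S^{1/2}$. By (c), this ellipsoid lies in $X_0$ automatically. So if $X=X_0\cap X_1\cap\dots\cap X_k$, it suffices to run (O2) on $X_1,\dots,X_k$ separately.

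For a polytope with listed facets, $\alpha=1$. If the polar of $X_i$ is a spectratope of size $D'$, the rounding in [10, Proposition 2.1] gives $\alpha=O(1)\ln(2D')$. This covers $\ell_p$-balls with $1\le p\le2$, nuclear norm balls, and total variation constraints.

### 3.5 Illustration

Let $A=B=I_n$, $X_0=\mathbf R^n$, and let the loss be Euclidean. Suppose $X$ is invariant under signed permutations. Denote its inradius by $r$ and put $w=\mathbf Eh_X(\xi)$.

Averaging over the symmetries shows that we may take $S=sI_n$ in Lemma 3.1, and that it suffices to test $C=I_n$ in (b). Hence
$$\mathrm{Opt}(X)=\min\{n,\ w,\ nr^2\},\qquad\mathrm{Opt}_{\rm lin}(X)=\min\{n,\ nr^2\}.$$

For the $\ell_1$-ball of radius $R$, the three terms are $n$, a quantity of order $R\sqrt{\ln(2n)}$, and $R^2$. This reproduces the familiar gap between linear and nonlinear estimates.

For the unit Euclidean ball, $\mathrm{Opt}(X)$ is of order $\sqrt n$. Every procedure with polynomially many calls therefore has error at least of order $n^{1/4}/\sqrt{\ln(2n)}$ on some set $X_v$, although error $O(1)$ is statistically attainable there. If the ball is declared in advance as $X_0$, then $\mathrm{Opt}(X)\le1$.

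## 4 Near-minimax recovery on convex hulls of spectratopes

### 4.1 Problem statement

Now suppose that the signal set is given explicitly as
$$X=\mathrm{conv}\bigcup_{i=1}^L(a_i+X_i),\tag{11}$$
where the $X_i$ are spectratopes of size at most $D$. We want to recover $Ax$ in the Euclidean norm. Nothing is assumed about $A$, and $X$ need not be symmetric.

Sets of the form (11) include:

- all polytopes with listed vertices;
- group-$\ell_1$ balls, with $\ell_p$-norms ($p\ge2$) or spectral norms within the groups;
- the classes of sparse additive and multiple kernel regression, restricted to an arbitrary fixed design.

After a shift, assume $a_1=0$. Let $Z_1,\dots,Z_{2L}$ be the spectratopes $2X_i$ and $2[-a_i,a_i]$. Then
$$X\subset\mathrm{conv}\bigcup_jZ_j,\qquad\text{and $X$ contains a translate of }\tfrac14\sum_js_jZ_j\ \text{ whenever } s_j\ge0,\ \sum_js_j\le1.\tag{12}$$
The first claim is clear. For the second, denote the weights of $2X_i$ and $2[-a_i,a_i]$ by $s_i$ and $s_i'$, and translate by $\sum_i(s_i+s_i')a_i/2$. The resulting points are
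$$\sum_i\frac{s_i}2(a_i+x_i)+\sum_i s_i'\,\frac{1+u_i}2\,a_i,\qquad x_i\in X_i,\ |u_i|\le1.$$
They lie in $X$, because $0\in X$ and the coefficients sum to at most one.

Write $Z_j=P_jY_j$ with $Y_j$ basic, and put
$$A_j=AP_j,\quad\mathcal W_j=\mathcal W[Y_j],\quad\bar A=[A_1,\dots,A_{2L}],\quad Y=\Big\{[y_1;\dots;y_{2L}]:\sum_j\|y_j\|_{Y_j}\le1\Big\}.$$
By (12), $AX\subset\bar AY$.

### 4.2 Near-optimality of the estimate

Let $\|\cdot\|_{\rm nuc}$ be the nuclear norm, and define
$$w_j(C)=\max_{W\in\mathcal W_j}\|CW^{1/2}\|_{\rm nuc},\qquad b_j(U)=\max_{W\in\mathcal W_j}\mathrm{Tr}(UWU^T).$$
These functions are convex. They are efficiently computable, because the expressions being maximized are concave in $W$. Consider the convex program
$$\mathrm{Opt}_\#=\min_{\Theta\succeq0,\ C_1,\dots,C_{2L}}\Big\{\mathrm{Tr}\,\Theta+\max_jw_j(C_j)+\max_jb_j(A_j-\Theta A_j-C_j)\Big\}.\tag{13}$$
Its objective is coercive, so it is solvable.

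**Proposition 4.1.** *Let $\Theta$ and $C=[C_1,\dots,C_{2L}]$ solve (13). Let $\widehat x$ be the estimate (7) with signal set $Y$ and with $\bar A$ in the role of both $A$ and $B$. Then*
$$\mathrm{Risk}[\widehat x|X]\le\Big[8\big(1+\sqrt{2\ln(2L)}\big)\mathrm{Opt}_\#\Big]^{1/2}\le O(1)\ln(2m)\,\ln^{1/2}(2LD)\,\ln^{1/4}(2L)\ \mathrm{RiskOpt}[X].$$

Here the comparison is with all estimates, tractable or not. The factor does not involve the conditioning of $A$ or the relative position of the $X_i$.

## 5 Proofs

### 5.1 Proof of Lemma 3.1

For a symmetric matrix $M$, let $p(M)$ be the infimum of the cost over all $\Theta\succeq0$, $C$, $Z\succeq0$, $\{\theta_j\}$ such that
$$M\preceq A^T\Theta A+\tfrac12(A^TC+C^TA)+Z+\sum_j\theta_j\theta_j^T.$$
The function $p$ is nonnegative and sublinear. It is finite, since the $\theta_j$ can be large multiples of the coordinate vectors. Thus $p$ is the support function of the convex compact set
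$$\mathcal S'=\{S:\ \mathrm{Tr}(SM)\le p(M)\ \ \forall M\}.$$

Test this condition on $M\preceq0$ and on each of the four kinds of terms separately. This shows that $S\in\mathcal S'$ implies $S\succeq0$, (a), (b), (d), and $\mathrm{Tr}(SZ)\le\phi(Z)$ for all $Z\succeq0$. Adding the corresponding inequalities gives the converse.

The condition involving $Z$ is equivalent to (c). Indeed, if $S\succeq0$ is not in $\mathcal W[X_0]$, then it is not in the closed convex set $\mathcal W[X_0]-\{W\succeq0\}$, and any separating matrix is positive semidefinite.

Hence $\mathcal S'=\mathcal S$, and Sion's minimax theorem yields
$$\mathrm{Opt}(X)=\inf_{\Gamma\in\mathcal G}\max_{S\in\mathcal S}\mathrm{Tr}(\Gamma BSB^T)=\max_{S\in\mathcal S}\mathrm{val}(S).\qquad\Box$$

The same proof covers three variants. If $C=0$ is imposed, (b) disappears. The function $\beta$ may be replaced by another norm. If the $\theta_j$ are restricted to multiples of vectors from a spanning family, (d) is imposed only on that family.

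### 5.2 Proof of Propositions 3.2 and 3.4(i)

**1°. The upper bound.** Fix a design whose cost on $X$ is at most $\frac{80}{76}\mathrm{Opt}(X)$. By the conic Carathéodory theorem, applied to the pairs $(\theta_j\theta_j^T,h_X(\theta_j)^2)$, we may assume $J\le n^2+1$.

Let $X'$ be the set actually presented by the oracle, and define $\Psi$ using $X'$. The procedure draws independent $\xi_1,\dots,\xi_{19}\sim\mathcal N(0,I_m)$ and announces
$$\rho^2=4\Big(\max_{i\le19}\Psi(\xi_i)+\phi(Z)+\sum_jh_{X'}(\theta_j)^2\Big).$$
It then computes (7) on $X'$. This takes at most $n^2+21$ calls in all.

By exchangeability, $\Psi(\xi)>\max_i\Psi(\xi_i)$ has probability at most $1/20$. Condition (8) does not involve the signal set, and $X'\subset X_0$. So Proposition 3.1 shows that the procedure is reliable. When $X'=X$, $\mathbf E\rho^2$ is at most $76$ times the cost. This proves Proposition 3.2(i).

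**2°. A consequence of (b).** Let $S\in\mathcal S$ satisfy $\mathrm{val}(S)=\mathrm{Opt}(X)$. We claim that
$$\mathbf E\|SA^T\xi\|_X\le K_n.\tag{14}$$
Choose a measurable $f$ with $h_X(f(\xi))\le1$ and $f(\xi)^TSA^T\xi=\|SA^T\xi\|_X$. Put $C=\mathbf E\,\xi f(\xi)^T$. Then
$$\mathbf E\|SA^T\xi\|_X=\mathrm{Tr}(CSA^T)\le\mathbf Eh_X(C^T\xi)\le K_n,$$
by (b), and by (5) applied to the norm $h_X$.

**3°. The prior.** With $t$ from (10), put $\bar S=tS$. By (a), $A\bar SA^T\preceq I/2$. Take independent vectors
$$\omega\sim\mathcal N\big(0,(I-A\bar SA^T)^{-1}\big),\qquad\eta\sim\mathcal N(0,\bar S),$$
and set
$$\mu=\bar SA^T\omega,\qquad v=\mu+\eta,\qquad\xi=\omega-Av=(I-A\bar SA^T)\omega-A\eta.$$
The covariance of $\xi$ is $(I-A\bar SA^T)+A\bar SA^T=I$, and $\mathbf Ev\xi^T=\bar SA^T-\bar SA^T=0$. Hence $\xi$ is standard normal and independent of $v$. Given $v$, the vector $\omega$ is therefore an observation (1) of the signal $v$.

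Since $\mathrm{Cov}(\omega)\preceq2I$, (14) and Jensen's inequality give $\mathbf E\|\mu\|_X\le\sqrt2\,tK_n$. Together with (c) and (2), this yields
$$\mathrm{Prob}\{\|\mu\|_X>\tfrac12\}\le\tfrac1{50},\qquad\mathrm{Prob}\{\|\eta\|_{X_0}>\tfrac12\}\le2De^{-1/(8t)}\le\tfrac1{50}.\tag{15}$$

**4°. The oracle does not reveal $v$.** Fix an oracle for $X$ and a procedure making at most $N$ calls, with internal randomness $U$. Run the procedure with this oracle and with the observation $\omega$ from 3°. The entire run is a function of $(U,\omega)$, so it is independent of $\eta$.

Associate at most two vectors with each call.

- If (O1) returns $(u,w)$ for a function $\Phi$, take $\theta=-\nabla_u\Phi(u,w)$ and $\theta'=\nabla_w\Phi(u,w)$. The saddle point property says exactly that $u,w\in X$, $\theta^Tu=h_X(\theta)$, and $\theta'^Tw=h_X(\theta')$.
- For (O2), take the returned vector.

In both cases the answer remains correct for any admissible $X'\supset X$ whose support function agrees with $h_X$ at the associated vectors. For (O2), this uses the fact that enlarging $X$ shrinks its polar.

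Call these vectors $\theta_1,\dots,\theta_{2N}$, padding with zeros if needed. By (d), conditionally on $(U,\omega)$,
$$\mathrm{Prob}\{\exists j:\ |\theta_j^T\eta|>\tfrac12h_X(\theta_j)\}\le4Ne^{-1/(8t)}\le\tfrac1{50}.\tag{16}$$

Let $\mathcal H$ be the event that none of the three events in (15) and (16) occurs. On $\mathcal H$ we have $v\in X_0$ and $|\theta_j^Tv|\le h_X(\theta_j)$ for all $j$. Hence $h_{X_v}(\theta_j)=h_X(\theta_j)$.

Define an oracle for $X_v$ that copies the oracle for $X$ whenever that answer is correct for $X_v$. On $\mathcal H$, the runs on $X$ and on $X_v$ coincide.

**5°. Conclusion.** By (6), $\mathbf E\|B\eta\|\ge\sqrt{t\,\mathrm{Opt}(X)}/\kappa=10r_*$. The output $\widehat x$ of the run on $X$ is independent of $\eta$, and $\widehat x-Bv=(\widehat x-B\mu)-B\eta$. By (4), (15) and (16),
$$\mathrm{Prob}\big\{\mathcal H\text{ occurs and }\|\widehat x-Bv\|>r_*\ \big|\ U\big\}\ge0.31-0.06=\tfrac14.\tag{17}$$
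Averaging over $U$ and then conditioning on $v$ proves Proposition 3.4(i).

Now suppose the procedure is reliable. The event $\mathcal E=\{\rho<r_*\}$ for the run on $X$ depends only on $U$. On the intersection of $\mathcal E$ with the event in (17), the procedure announces a false bound for the signal $v$ in the admissible set $X_v$. Thus $\frac14\mathrm{Prob}(\mathcal E)\le\frac1{20}$, which proves Proposition 3.2(ii). $\Box$

### 5.3 Proof of Proposition 3.3

**1°.** When $C=0$, (8) implies that there is a matrix $[T_1,T_2]$ of spectral norm at most one with
$$\Gamma^{1/2}B=T_1\Theta^{1/2}A+T_2\Xi^{1/2}.$$
The linear estimate $\widehat x=\Gamma^{-1/2}T_1\Theta^{1/2}\omega$ then satisfies
$$\|\widehat x-Bx\|^2\le|T_1\Theta^{1/2}\xi-T_2\Xi^{1/2}x|^2\le\xi^T\Theta\xi+x^T\Xi x.$$
So step 1° of Section 5.2 applies, with no call in the second stage.

**2°.** For the lower bound, use Lemma 3.1 without (b), and construct $v$ as in Section 5.2. Its covariance is
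$$\bar S^{1/2}\big(I-\bar S^{1/2}A^TA\bar S^{1/2}\big)^{-1}\bar S^{1/2}\preceq2tS.$$
The vectors $\theta_j$ now depend only on $U$. Take
$$\mathcal H=\{v\in X_0\text{ and }|\theta_j^Tv|\le h_X(\theta_j)\text{ for all }j\}.$$
By (c), (d) and (2), its complement has probability at most $(2D+4N)e^{-1/(4t)}\le0.06$, conditionally on $U$. The rest of the proof is unchanged. $\Box$

### 5.4 Proof of Proposition 3.4(ii)

Put $K=AX$ and $a=Av$. The case $a=0$ is trivial, so assume $a\ne0$. Let $\mathcal B$ be the unit Euclidean ball and $s=1/\|a\|_{K+\mathcal B}$. By duality, there is $u$ with $u^Ta=1$ and $h_K(u)+|u|=s$.

For $x\in X_v$, write $Ax=k+\tau a$ with $k\in K$. Adding and subtracting an independent standard normal vector turns $\omega$ into independent $\omega_\pm\sim\mathcal N(Ax,2I)$.

With probability at least $0.99$, the estimate $\widehat\tau=u^T\omega_+$ satisfies $|\widehat\tau-\tau|\le4s$. In that case $Ax-\widehat\tau a\in5K+4\mathcal B$. So the vector $y_0=(Ax-\widehat\tau a)/100$ is within distance $0.04$ of some $k'\in K$.

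Add independent Gaussian noise to $(\omega_--\widehat\tau a)/100$ to obtain $y$ that is conditionally $\mathcal N(y_0,I)$. This law is within $0.02$ of $\mathcal N(k',I)$ in total variation. If $f$ has risk $R$ on $X$, Markov's inequality gives $|f(y)-k'|\le20R$ with conditional probability at least $0.93$.

The estimate $\widehat\tau a+100f(y)$ therefore has error at most $2000R+4$ with probability at least $0.92$. $\Box$

### 5.5 Proof of Proposition 3.5

**1°.** Replace $\beta$ by $\widehat\beta(C)=M^{-1}\sum_{i\le M}h_X(C^T\xi_i)$, with independent standard normal $\xi_i$.

For a fixed $C$, Gaussian concentration and Section 2.2 show that $|\widehat\beta(C)-\beta(C)|\le\beta(C)/4$, except with probability $2e^{-M/(16\pi)}$. The unit sphere of the norm $\beta$ has a $1/8$-net with at most $17^{mn}$ points. Consequently, for $M=O(1)mn$, with probability at least $0.99$ we have $\beta/2\le\widehat\beta\le2\beta$ everywhere.

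Let $\widehat{\mathcal S}$ and $\widehat{\mathrm{Opt}}\le2\,\mathrm{Opt}(X)$ correspond to $\widehat\beta$. Condition (b) now says that $SA^T$ belongs to $\{M^{-1}\sum_ix_i\xi_i^T:x_i\in X\}$. This is a tractable constraint, given (O1).

**2°.** We use the ellipsoid method with approximate separation, as in [9, 4], to maximize $\mathrm{val}$. Maintain a family $\mathcal J$, initially the coordinate vectors.

At a trial point $S$, first check $S\succeq0$ and (a)–(c), and make a cut if one of them fails. Otherwise call (O2).

- If the returned $\theta$ violates (d), add it to $\mathcal J$ and make the corresponding cut.
- If it does not, then $S/\alpha\in\widehat{\mathcal S}$, so $\mathrm{val}(S)\le\alpha\widehat{\mathrm{Opt}}$. Cut using a supergradient of $\mathrm{val}$.

Let $\widehat{\mathcal S}_{\mathcal J}$ be the set obtained by imposing (d) only on the final family $\mathcal J$, and let $S_*$ maximize $\mathrm{val}$ on it. This set lies in $\{S\succeq0:\mathrm{Tr}\,S\le nR^2\}$. It contains $\{0\preceq S\preceq cI\}$ for some $c$ with $1/c$ polynomial in $n$, $1/r$ and $\|A\|$.

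After polynomially many steps, the ellipsoid has smaller volume than $\frac12(S_*+\widehat{\mathcal S}_{\mathcal J})$. Some point of the latter set has therefore been cut off, necessarily by an objective cut. Since $\mathrm{val}$ is concave and nonnegative, $\frac12\mathrm{val}(S_*)\le\alpha\widehat{\mathrm{Opt}}$.

By Lemma 3.1, $\mathrm{val}(S_*)$ is the value of the explicit convex program obtained from (9) by using $\widehat\beta$ and restricting the $\theta_j$ to multiples of vectors in $\mathcal J$. A solution of that program within a factor $2$ has true cost at most $16\alpha\,\mathrm{Opt}(X)$. $\Box$

### 5.6 Proof of Proposition 4.1

**1°. The risk bound.** Put $U=\bar A-\Theta\bar A-C$. Since $\bar A^TU+U^T\bar A\preceq\bar A^T\bar A+U^TU$, we have
$$\bar A^T\bar A\preceq2\bar A^T\Theta\bar A+(\bar A^TC+C^T\bar A)+U^TU.$$
This is (8) for $(2\Theta,2C,U^TU)$, and doubling $\Theta$ and $C$ does not change the estimate. The maximum of $|Uy|^2$ over $Y$ is at most the last term of (13).

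For $T\succ0$ and $y\in Y_j$, we have $2\xi^TC_jy\le\xi^TT\xi+y^TC_j^TT^{-1}C_jy$. Sion's theorem therefore gives
$$\mathbf Eh_{Y_j}(C_j^T\xi)\le\inf_{T\succ0}\max_{W\in\mathcal W_j}\tfrac12\big[\mathrm{Tr}\,T+\mathrm{Tr}(T^{-1}C_jWC_j^T)\big]=w_j(C_j).$$
Taking $W=yy^T$ in the definition of $w_j$ shows that $\xi\mapsto h_{Y_j}(C_j^T\xi)$ has Lipschitz constant at most $w_j(C_j)$. By Gaussian concentration,
$$\mathbf Eh_Y(C^T\xi)=\mathbf E\max_jh_{Y_j}(C_j^T\xi)\le\big(1+\sqrt{2\ln(2L)}\big)\max_jw_j(C_j).$$
Proposition 3.1 now gives the first inequality of Proposition 4.1.

**2°. A lower bound from Gaussian priors.** For $V\succeq0$, put $\psi(V)=\mathrm{Tr}\big(V(I+V)^{-1}\big)$ and
$$c(V)=\min\Big\{\sum_js_j:\ V=\sum_js_j^2A_jW_jA_j^T,\ s_j\ge0,\ W_j\in\mathcal W_j\Big\},$$
with $c(V)=\infty$ if there is no such representation.

The sublevel sets of $c$ are compact, and $c(\lambda^2V)=\lambda c(V)$ for $\lambda>0$. Also $c(V+V')\le c(V)+c(V')$, because $s^2\mathcal W_j+s'^2\mathcal W_j\subset(s+s')^2\mathcal W_j$. Define
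$$G=\max\{\psi(V):c(V)\le1\}.$$
If $G=0$, all $A_j$ vanish and there is nothing to prove, so assume $G>0$. We claim that
$$G\le O(1)\ln(2LD)\,\mathrm{RiskOpt}[X]^2.\tag{18}$$

Take a maximizer $V$ and a representation of it with $\sum_js_j\le1$. Let $\zeta_j\sim\mathcal N(0,W_j)$ be independent, and put $r=\sqrt{2\ln(40LD)}$. By (2), with probability at least $0.9$ we have $\|\zeta_j\|_{Y_j}\le r$ for all $j$. By (12), a fixed translate $x$ of $(4r)^{-1}\sum_js_jP_j\zeta_j$ then lies in $X$.

The covariance of $Ax$ is $V/(16r^2)$. Given $\omega$, the vector $Ax$ is therefore Gaussian with a covariance of trace
$$\psi\big(V/(16r^2)\big)\ge G/(16r^2).$$
By (3) and (4), any estimate has error greater than $\sqrt G/(80r)$ with probability at least $0.31$. Discarding the event $x\notin X$ leaves probability at least $0.2$. Hence $\mathrm{RiskOpt}[X]\ge\sqrt G/(400r)$, which is (18).

It remains to prove that $\mathrm{Opt}_\#\le O(1)\ln^2(2m)\,G$.

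**3°. Removing large directions.** Let
$$\mathcal V=\mathrm{conv}\{A_jWA_j^T:\ j\le2L,\ W\in\mathcal W_j\},\qquad q=m(m+1)/2+1.$$
If $c(V)\le1$, then $V\in\mathcal V$. Conversely, by Carathéodory's theorem every $V\in\mathcal V$ is a convex combination of at most $q$ generators. Its weights $\lambda_p$ satisfy $\sum_p\sqrt{\lambda_p/q}\le1$, so $c(V/q)\le1$.

Let $V_0$ maximize $\ln\det(I+V/q)$ over $\mathcal V$, and put $Q_0=(I+V_0/q)^{-1}$. The optimality condition gives
$$\mathrm{Tr}(Q_0V)\le\mathrm{Tr}(Q_0V_0)\le qm\qquad\text{for all }V\in\mathcal V.\tag{19}$$

**4°. Choosing $\Theta$.** Put
$$\ell=1+\ln(1+4qm),\qquad f(V)=\ln\det\big(I+Q_0^{1/2}VQ_0^{1/2}\big).$$
Suppose $c(V)\le2$. Then $\psi(V)\le4G$. By (19), the eigenvalues of $Q_0^{1/2}VQ_0^{1/2}$ are at most $4qm$. They are also at most the corresponding eigenvalues of $V$, since $Q_0\preceq I$. As
$$\ln(1+\lambda)\le\frac{\lambda}{1+\lambda}\big(1+\ln(1+\lambda)\big),$$
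we obtain $f(V)\le\tau$, where $\tau=4G\ell$.

Let $V_1$ maximize $f(V)-\tau c(V)$ over $\{V:c(V)\le2\}$. Comparison with $V=0$ shows that $c(V_1)\le1$. Set
$$Q=(I+V_0/q+V_1)^{-1},\qquad\Theta=I-Q\succeq0.$$
Since $c(V_0/q+V_1)\le2$,
$$\mathrm{Tr}\,\Theta=\psi(V_0/q+V_1)\le4G.\tag{20}$$

**5°. What remains of each spectratope.** Fix $j$ and $W\in\mathcal W_j$. Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $Q^{1/2}A_jWA_j^TQ^{1/2}$. By (19) and $Q\preceq Q_0$, each is at most $qm$.

For $0<s\le1$, the matrix $V_1+s^2A_jWA_j^T$ is feasible in step 4°, and its $c$-value is at most $c(V_1)+s$. Optimality of $V_1$ therefore gives
$$\sum_k\ln(1+s^2\lambda_k)\le\tau s.$$
Divide by $s^2$ and integrate over $(4qm)^{-1/2}\le s\le1$. The right side contributes at most $\tau\ell/2$.

For each $\lambda_k>0$, keep only the interval $[s_k/2,s_k]$, where $s_k=\min\{1,\lambda_k^{-1/2}\}$. On this interval $\ln(1+s^2\lambda_k)\ge s^2\lambda_k\ln2$. We obtain
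$$\sum_k\min\{\lambda_k,\sqrt{\lambda_k}\}\le\frac{\tau\ell}{\ln2}<5.8\,G\ell^2.\tag{21}$$

**6°. Choosing $C_j$.** Consider
$$g(C,W)=\|CW^{1/2}\|_{\rm nuc}+\mathrm{Tr}\big((QA_j-C)W(QA_j-C)^T\big).$$
This function is convex in $C$, and concave and continuous in $W\in\mathcal W_j$.

Given $W$, let $\sigma_k$ be the singular values of $QA_jW^{1/2}$. Since $Q\preceq I$, we have $\sigma_k^2\le\lambda_k$ when both are arranged in decreasing order. Let $\Pi$ project onto the left singular vectors with $\sigma_k>1$. By (21),
$$g(\Pi QA_j,W)=\sum_k\min\{\sigma_k^2,\sigma_k\}<5.8\,G\ell^2.$$
Sion's theorem now provides a single matrix $C_j$ with $\max_{W\in\mathcal W_j}g(C_j,W)\le6G\ell^2$.

Both terms of $g$ are nonnegative, and $QA_j=A_j-\Theta A_j$. Hence
$$w_j(C_j)\le6G\ell^2,\qquad b_j(A_j-\Theta A_j-C_j)\le6G\ell^2.$$
Together with (20), this gives $\mathrm{Opt}_\#\le4G+12G\ell^2$. Since $\ell\le O(1)\ln(2m)$, (18) completes the proof. $\Box$
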